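\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,noend]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\co}{\mathtt{CO}}
\newcommand{\hp}{\widehat p}

\title{Learning from Multiple Data Providers\\ with a Single Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleinberg, Saberi, Tan, and Velegkas studied how to learn a distribution $p$ on $[n]$ from samples of $p(\cdot\mid S)$, where $S$ ranges over a fixed family of sets. They showed that PAC learning is possible exactly when every pair of points lies in some set of the family. They also showed that the cost is at most nearly quadratic, that it is nearly linear for hierarchically comparable families, and that every exponent in between occurs.

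We give a simpler proof of all these results. Both upper bounds follow from one learner, which runs a single random walk and outputs its histogram. The analysis counts the slow eigenvalues of the walk and needs no Bernstein inequality for Markov chains. It also sharpens the rates: the worst case is exactly $\Theta(n^2/\eps^2)$, each rate $\Theta(n^{1+\gamma}/\eps^2)$ with $0\le\gamma\le1$ is attained exactly, and the hierarchical bound improves by a factor of $\log n$.
\end{abstract}

\section{Introduction}

Training data often comes from several providers, each of which sees only part of the population. Kleinberg, Saberi, Tan, and Velegkas~\cite{KSTV} model a provider as a set $S\subseteq[n]$ that answers a query with a sample from $p(\cdot\mid S)$. A learner chooses adaptively from a known family $\cS$ of providers and must estimate $p$ in total variation distance.

Their paper answers two questions: which families make this possible, and how many queries can it take? Its longest argument is the nearly linear upper bound. That proof runs a separate Markov chain at each node of a partition tree and estimates how the node's mass divides between its children. It controls each estimate with a Bernstein inequality for Markov chains, clips it, and converts the error to KL divergence in three cases. A union bound and a chain rule then combine the nodes. The quadratic bound uses a second algorithm, based on independent restarts.

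We show that one walk can do both jobs. The tree only tells the walk which moves to propose, and the estimate is the fraction of time spent at each point.

\subsection{Our Results}

The \emph{co-occurrence graph} $\co(\cS,U)$ joins two points of $U\subseteq[n]$ if some member of $\cS$ contains both. Let $\cP_U$ be the class of distributions with support contained in $U$, and $\cP_U^+$ the class with support equal to $U$. We write $q^*_{\cS,\cP}(\eps,\delta)$ for the optimal PAC query complexity of a class $\cP$. The following theorem collects the main results of~\cite{KSTV}, with the improvements listed in Table~\ref{tab:rates}.

\begin{theorem}\label{thm:main}
Let $U\subseteq[n]$ have $m\ge2$ points, and let $\eps,\delta\in(0,1)$.
\begin{enumerate}
\item[(a)] $\cS$ PAC learns $\cP_U$ if and only if $\co(\cS,U)$ is complete. It learns $\cP_U^+$ pointwise consistently if and only if $\co(\cS,U)$ is connected.
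\item[(b)] If $\co(\cS,U)$ is complete, then
$q^*_{\cS,\cP_U}(\eps,\delta)\le 9m(m+\log(1/\delta))/\eps^2$.
\item[(c)] If $\cS$ is hierarchically comparable on $U$, then
$q^*_{\cS,\cP_U}(\eps,\delta)=O(m\log m\log(m/\delta)/\eps^2)$.
\item[(d)] For large $n$ and $\eps\le1/32$, every family satisfies
$q^*_{\cS,\cP^+_{[n]}}(\eps,1/3)=\Omega(n/\eps^2)$.
\item[(e)] For large $n$ and every $\gamma\in[0,1]$, some family with complete co-occurrence graph satisfies
$q^*_{\cS,\cP}(\eps,1/3)=\Theta(n^{1+\gamma}/\eps^2)$
for all $\eps\le1/32$ and both $\cP=\cP_{[n]}$ and $\cP=\cP^+_{[n]}$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Query family} & \textbf{Bound in \cite{KSTV}} & \textbf{Bound here}\\
\midrule
Complete (Thm.~4.2) & $m(m+\log(1/\delta))\log(2/\eps)$ & $m(m+\log(1/\delta))$\\
Hierarchical (Thm.~4.4) & $m(\log m)^2\log(m/\delta)$ & $m\log m\log(m/\delta)$\\
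Intermediate (Thm.~4.10) & $n^{1+\gamma}\log n\log(1/\eps)$ & $n^{1+\gamma}$\\
\bottomrule
\end{tabular}
\caption{Upper bounds on $\eps^2q^*$, up to constants. Theorem numbers refer to~\cite{KSTV}. The last row has $\delta=1/3$.}
\label{tab:rates}
\end{table}

\paragraph{Learnability.}
For part (a), it is enough to output a distribution that fits the observed frequencies. One inequality across an edge of the graph proves both sufficiency statements, with no Markov chain.

\paragraph{Sample complexity.}
Parts (b) and (c) are the core of the paper. They are the cases of a star and of a balanced binary tree in Theorem~\ref{thm:walk}. The error of a histogram is controlled by $\sum_j1/(1-\lambda_j)$, summed over the nontrivial eigenvalues of the walk. We show that a tree node $C$ with $d$ children adds at most $(d-1)|C|$ times the depth of the tree to this sum. Parts (d) and (e) use one lower-bound lemma and one hard family.

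\subsection{Related Work}

\paragraph{Conditional sampling.}
Conditional queries originate in~\cite{CRS,CFGM}. The model with an arbitrary fixed family is due to~\cite{KSTV}, and we know of no other proof of its results. From that paper we take the rule of accepting a proposed point when a symmetric witness query returns it, along with the observation that this gives detailed balance and a minorization. Our lower bounds streamline its Fano arguments and use its hub and block-contraction ideas. Everything we take from it is proved again below.

\paragraph{Random walks from comparisons.}
Markov chains whose stationary law is the vector of Luce weights appear in spectral ranking~\cite{NOS} and in perfect sampling~\cite{FKT}. Our walk proposes a pair with probability inversely proportional to the size of the smallest tree node containing it. This rule comes from Kleinberg's group-based model of small-world networks~\cite{Kle}.

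\paragraph{Empirical measures of Markov chains.}
Our tools are classical. The sum $\sum_j1/(1-\lambda_j)$ is Kemeny's constant; see~\cite{AF} for this quantity and for spectral variance formulas. Counting eigenvalues by cutting a domain into cells is Neumann bracketing~\cite{CH}. Our last step is a special case of Paulin's block version of Marton's coupling method~\cite{Mar,Pau}, which Paulin also applies to the total variation error of a histogram. Our contribution is the single-walk learner and the observation that these tools suffice to analyze it.

\section{Preliminaries}\label{sec:prelim}

Fix a nonempty family $\cS$ of nonempty subsets of $[n]$. A query to $S\in\cS$ returns a fresh sample from $Q_{p,S}$, which equals $p(\cdot\mid S)$ if $p(S)>0$. If $p(S)=0$, we allow $Q_{p,S}$ to be any known law depending only on $S$; \cite{KSTV} uses the uniform law $u_S$. In both cases,
\begin{equation}\label{eq:basic}
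p_x=p(S)\,Q_{p,S}(x),
\qquad\text{and hence}\qquad
p_xQ_{p,S}(y)=p_yQ_{p,S}(x)
\qquad(x,y\in S).
\end{equation}
We assume $m=|U|\ge2$ throughout, since otherwise there is nothing to learn.

\paragraph{Notions of learnability.}
A learner \emph{$(\eps,\delta)$-succeeds} on $p$ if its output obeys $\TV(\hp,p)\le\eps$ with probability at least $1-\delta$. The least query budget with which one learner does so on all of $\cP$ is $q^*_{\cS,\cP}(\eps,\delta)$. The family \emph{PAC learns} $\cP$ if this is finite for all $\eps,\delta\in(0,1)$. It learns $\cP$ \emph{pointwise consistently} if there are learners $A_t$ with budget $t$ such that, for each $p\in\cP$ and each $\eps,\delta$, all but finitely many of them $(\eps,\delta)$-succeed on $p$.

\paragraph{Standard inequalities.}
Logarithms are natural. The divergence $\chi^2(P\|P')=\sum_x(P(x)-P'(x))^2/P'(x)$ satisfies $2\TV\le\sqrt{\chi^2}$ and $\KL\le\chi^2$. The histogram of $N$ independent samples on at most $n$ points has expected $\chi^2$ error at most $n/N$, so its expected total variation error is at most $\frac12\sqrt{n/N}$. For any event $E$, data processing gives
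\begin{equation}\label{eq:dp}
\KL(P\|P')\ge P(E)\log\frac1{P'(E)}-\log2 .
\end{equation}
Finally, we use the Hoeffding--Azuma inequality~\cite{McD}. If each increment of a martingale $M_0,\dots,M_b$ lies, given the past, in an interval of length $c$, then for $u>0$,
\begin{equation}\label{eq:azuma}
\Prob[M_b-M_0\ge u]\le\exp\bigl(-2u^2/(bc^2)\bigr).
\end{equation}

\section{Learnability and the Co-occurrence Graph}

We first prove Theorem~\ref{thm:main}(a). The idea is that two distributions with similar response laws are nearly proportional across every edge of $\co(\cS,U)$.

\paragraph{A minimum-distance learner.}
Given budget $t\ge|\cS|$, query each set $N=\lfloor t/|\cS|\rfloor$ times and record the frequencies $\widehat Q_S$. Write $\|Q-Q'\|=\max_{S\in\cS,\,x\in S}|Q_S(x)-Q'_S(x)|$. Output any $\hp\in\cP_U$ for which $\|Q_{\hp}-\widehat Q\|$ is within $1/N$ of its infimum over $\cP_U$. For a target $p\in\cP_U$, \eqref{eq:azuma} and a union bound show that with probability at least $1-\delta$,
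\begin{equation}\label{eq:fit}
\Delta:=\|Q_{\hp}-Q_p\|\le2\|\widehat Q-Q_p\|+\frac1N
\le\sqrt{\frac{2\log(2n|\cS|/\delta)}{N}}+\frac1N .
\end{equation}
If $x,y\in S\in\cS$, put $e=Q_{\hp,S}-Q_{p,S}$. Then \eqref{eq:basic} gives
\begin{equation}\label{eq:edge}
|p_x\hp_y-p_y\hp_x|=\hp(S)\,|p_xe(y)-p_ye(x)|\le(p_x+p_y)\Delta .
\end{equation}

\paragraph{An indistinguishable pair.}
Suppose no edge joins the disjoint nonempty sets $A,A'\subseteq U$. Then no query meets both, so the distributions
\begin{equation}\label{eq:pair}
\tfrac13u_A+\tfrac23u_{A'}
\qquad\text{and}\qquad
\tfrac23u_A+\tfrac13u_{A'}
\end{equation}
have identical response laws. They are at distance $1/3$, so no learner $(1/10,1/3)$-succeeds on both.

\subsection{Pointwise Consistency: Connected Graphs}

\begin{theorem}
$\cS$ learns $\cP_U^+$ pointwise consistently if and only if $\co(\cS,U)$ is connected. In that case, for $\delta\le1/2$, any budget $t\ge C_{p,\cS,U}\log(1/\delta)/\eps^2$ suffices on the target $p$.
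\end{theorem}

\begin{proof}
\textbf{Sufficiency.} Let $p_{\min}=\min_{x\in U}p_x$. By \eqref{eq:edge}, the ratio $\hp_x/p_x$ changes by at most $2\Delta/p_{\min}$ across an edge. Its mean under $p$ is $1$, so connectivity puts it within $2m\Delta/p_{\min}$ of $1$ on all of $U$. Thus $\TV(\hp,p)\le m\Delta/p_{\min}$, and \eqref{eq:fit} gives the rate.

\textbf{Necessity.} Use \eqref{eq:pair} with a connected component and its complement in $U$.
\end{proof}

\subsection{PAC Learnability: Complete Graphs}

\begin{theorem}
Each of the following holds if and only if $\co(\cS,U)$ is complete: PAC learnability of $\cP_U$, pointwise consistency on $\cP_U$, and PAC learnability of $\cP_U^+$.
\end{theorem}

\begin{proof}
\textbf{Sufficiency.} Since $p_x-\hp_x=\sum_{y\in U}(p_x\hp_y-p_y\hp_x)$, summing \eqref{eq:edge} gives $\TV(\hp,p)\le m\Delta$. The bound \eqref{eq:fit} is uniform in $p$, so all three properties follow.

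\textbf{Necessity.} Let $x,y$ be distinct and nonadjacent. The pair \eqref{eq:pair} with $A=\{x\}$ and $A'=\{y\}$ rules out the first two properties. For the third, replace each member $p$ of the pair by $(1-\eta)p+\eta u_U$ and let $\eta\to0$. On a set containing $x$ or $y$, the two response laws tend to the same point mass. On any other set they are equal. Coupling the answers one at a time, a learner with a fixed budget gives the same output on both targets with probability tending to $1$, while their distance tends to $1/3$.
\end{proof}

\section{Sample Complexity of Query Families}

We begin with the linear benchmark, then prove both upper bounds, and finish with the quadratic and intermediate rates.

\subsection{The Linear Benchmark: One Lower Bound for All Families}\label{sec:lower}

We hide $k$ random signs in a set $L$ of light points. A query that rarely returns a point of $L$ says little about them. For an integer $17\le k<n/2$, put
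\[
L=[2k],\qquad B=[n]\setminus L,\qquad p^0=\tfrac12u_L+\tfrac12u_B .
\]

\begin{lemma}\label{lem:lower}
If $p^0(L\mid S)\le\rho$ for every $S\in\cS$, and $\eps\le1/32$, then
$q^*_{\cS,\cP^+_{[n]}}(\eps,1/3)=\Omega(k/(\rho\eps^2))$.
\end{lemma}

\begin{proof}
Let $\alpha=16\eps\le1/2$ and draw $\sigma\in\{-1,1\}^k$ uniformly. Define $p^\sigma=(1+\alpha g)p^0\in\cP^+_{[n]}$, where $g(2j-1)=\sigma_j=-g(2j)$ and $g=0$ on $B$. Taking moments under $p^0(\cdot\mid S)$,
\[
\KL(Q_{p^\sigma,S}\|Q_{p^0,S})\le\chi^2(Q_{p^\sigma,S}\|Q_{p^0,S})
=\frac{\alpha^2\operatorname{Var}(g)}{(1+\alpha\,\E g)^2}\le4\alpha^2\rho .
\]
Fix a successful learner with budget $q$. Let $P$ be the joint law of $\sigma$ and the transcript, including the learner's randomness, when answers come from $p^\sigma$. Let $P'$ be the same law when answers come from $p^0$. The chain rule gives $\KL(P\|P')\le4\alpha^2\rho q$.

Guess $\sigma_j=1$ if $\hp_{2j-1}\ge\hp_{2j}$, and $\sigma_j=-1$ otherwise. A wrong guess contributes at least $\alpha/(4k)=4\eps/k$ to $\TV(\hp,p^\sigma)$. So the event $E$ that at most $k/4$ guesses are wrong has $P(E)\ge2/3$. Under $P'$ the guesses are independent of $\sigma$, and \eqref{eq:azuma} gives $P'(E)\le e^{-k/8}$. By \eqref{eq:dp},
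$4\alpha^2\rho q\ge k/12-\log2\ge k/24$.
\end{proof}

Taking $\rho=1$ and $k=\lfloor(n-1)/2\rfloor$ proves Theorem~\ref{thm:main}(d). When $[n]\in\cS$, the histogram of independent samples matches this bound.

\subsection{Complete and Hierarchical Families: One Random Walk}

Completeness and hierarchical comparability are the same condition on two different trees.

\begin{definition}[Supported tree]
A \emph{partition tree} on $U$ is a rooted tree of nonempty sets with root $U$ and singleton leaves, in which each internal node $C$ is the disjoint union of its $d_C\ge2$ children. Its \emph{depth} $D$ is the largest number of internal nodes containing one point. Its \emph{weight} is
\[
w=\sum_{C\text{ internal}}(d_C-1)\,|C|\ \ge\ m .
\]
For $x\ne y$, let $C_{xy}$ be the smallest node containing both. The family $\cS$ \emph{supports} the tree if each such pair has a witness $W_{xy}=W_{yx}\in\cS$ with $\{x,y\}\subseteq W_{xy}\cap U\subseteq C_{xy}$.
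\end{definition}

\begin{theorem}[Learning from one walk]\label{thm:walk}
If $\cS$ supports a partition tree on $U$ of depth $D$ and weight $w$, then for all $\eps,\delta\in(0,1)$,
\[
q^*_{\cS,\cP_U}(\eps,\delta)\le\frac{9D\,(w+m\log(1/\delta))}{\eps^2}.
\]
\end{theorem}

\begin{corollary}
Parts (b) and (c) of Theorem~\ref{thm:main} hold.
\end{corollary}

\begin{proof}
If $\co(\cS,U)$ is complete, then $\cS$ supports the star, which has $D=1$ and $w=m(m-1)$.

\emph{Hierarchical comparability}, as defined in~\cite{KSTV}, asks for a binary partition tree of depth $D=O(\log m)$ in which any two points of a node $C$ lie in a queryable subset of $C$. The family of all pairs is an example. Such a tree is supported and has $w\le mD$, so the bound is at most $9mD(D+\log(1/\delta))/\eps^2$.
\end{proof}

The learner is Algorithm~\ref{alg:walk}. Informally, its proposals even out an imbalance inside a node $C$ in about $D|C|$ steps. The mass of $C$ can be divided among its children with $d_C-1$ degrees of freedom. Summing the time over all degrees of freedom gives $Dw$.

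\begin{algorithm}[ht]
\DontPrintSemicolon
Set $\tau=Dm$, $\ b=\lceil8(w/m+\log(1/\delta))/\eps^2\rceil$, and $T=b\tau$\;
Start at an arbitrary point $x=X_0\in U$\;
\For{$t=1$ \KwTo $T$}{
  Propose at most one point, choosing $y\in U\setminus\{x\}$ with probability $1/(D|C_{xy}|)$\;
  If $y$ was proposed, query $W_{xy}$, and set $x\gets y$ if the answer is $y$\;
  $X_t\gets x$\;
}
\Return the empirical distribution $\hp$ of $X_1,\dots,X_T$\;
\caption{The histogram of one walk}
\label{alg:walk}
\end{algorithm}

\subsubsection{Proof of Theorem~\ref{thm:walk}}

Since $w\ge m$, the budget $T$ is within the stated bound. Grouping the points $y$ by $C_{xy}$, the proposal probabilities at $x$ sum to at most
\[
\sum_{\text{internal }C\ni x}\frac{|C|-1}{D|C|}\le1-\frac1\tau ,
\]
because there are at most $D$ terms and one is the root. So the walk is well defined, and its transition matrix $K$ satisfies $K(x,x)\ge1/\tau$.

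For $x\ne y$ we have $K(x,y)=Q_{p,W_{xy}}(y)/(D|C_{xy}|)$, so \eqref{eq:basic} gives $p_xK(x,y)=p_yK(y,x)$. If a node $C$ of positive mass contains $x$ and $y$, then $|C_{xy}|\le|C|$ and $p(W_{xy})\le p(C)$. Hence \eqref{eq:basic} also gives
\begin{equation}\label{eq:local}
K(x,y)\ge\frac1{D|C|}\cdot\frac{p_y}{p(C)} .
\end{equation}
By detailed balance, $p$ is stationary and the walk cannot leave the support of $p$. On functions on that support, $K$ is self-adjoint for $\langle f,g\rangle=\sum_xp_xf(x)g(x)$. Fix an orthonormal eigenbasis $\phi_0\equiv1,\phi_1,\phi_2,\dots$ with eigenvalues $\lambda_j\in[-1,1]$.

\begin{lemma}[Few eigenvalues are slow]\label{lem:count}
With the convention $1/0=\infty$, we have $\sum_{j\ge1}1/(1-\lambda_j)\le Dw$.
\end{lemma}

\begin{proof}
Fix $s>0$. Starting at the root, split every internal node with more than $s$ points into its children. This partitions $U$ into $1+r(s)$ cells, where
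\[
r(s)=\sum_{C\text{ internal},\ |C|>s}(d_C-1).
\]
Each cell is a singleton or has at most $s$ points. Suppose $\sum_{x\in C}p_xf(x)=0$ for every cell $C$. Keeping only the pairs inside a cell of positive mass and applying \eqref{eq:local},
\begin{align*}
\langle f,(I-K)f\rangle
&=\frac12\sum_{x,y}p_xK(x,y)\,(f(x)-f(y))^2\\
&\ge\frac1{Ds}\sum_C\sum_{x,y\in C}\frac{p_xp_y}{2p(C)}\,(f(x)-f(y))^2
=\frac{\langle f,f\rangle}{Ds}.
\end{align*}
We imposed $1+r(s)$ linear conditions on $f$, so every subspace of larger dimension contains such an $f\neq0$. Therefore at most $1+r(s)$ indices $j$ satisfy $1-\lambda_j<1/(Ds)$. One of them is $j=0$, which leaves
\[
\#\Bigl\{j\ge1:\frac1{D(1-\lambda_j)}>s\Bigr\}\le r(s).
\]
Integrating over $s>0$ proves the lemma, since $\int_0^\infty r(s)\,ds=w$.
\end{proof}

\paragraph{The error from a stationary start.}
Let $F=\TV(\hp,p)$, and suppose first that $X_0\sim p$. Then $\E[\phi_j(X_t)\phi_j(X_{t'})]=\lambda_j^{|t-t'|}$. For $\lambda\in[-1,1)$,
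\[
\sum_{t,t'=1}^T\lambda^{|t-t'|}=2\sum_{t=1}^T\frac{1-\lambda^t}{1-\lambda}-T\le\frac{4T}{1-\lambda}.
\]
Parseval's identity for the function $\hp/p-1$ and Lemma~\ref{lem:count} now give
\[
\E\,\chi^2(\hp\|p)=\sum_{j\ge1}\E\Bigl[\Bigl(\frac1T\sum_{t=1}^T\phi_j(X_t)\Bigr)^2\Bigr]
\le\frac4T\sum_{j\ge1}\frac1{1-\lambda_j}\le\frac{4Dw}T .
\]
Thus $\E F\le\sqrt{Dw/T}\le\eps/\sqrt8$ from a stationary start.

\paragraph{Arbitrary starts and high probability.}
By \eqref{eq:local} at the root and the bound on $K(x,x)$, we have $K(x,\cdot)\ge p/\tau$ for every $x\in U$. So two walks with arbitrary starts can be coupled as follows. At each step, with probability $1/\tau$, both jump to a common sample from $p$, and once they meet they move together. After the start, they disagree at no more than $\sum_{t\ge1}(1-1/\tau)^t<\tau$ times in expectation.

Changing one $X_t$ changes $F$ by at most $1/T$. Coupling the learner's walk to a stationary one therefore gives
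\[
\E F\le\frac{\eps}{\sqrt8}+\frac\tau T\le\frac{\eps}{\sqrt8}+\frac{\eps^2}8\le\frac\eps2 .
\]
Now reveal the path in $b$ blocks of $\tau$ steps, and let $M_i$ be the expectation of $F$ given the first $i$ blocks. Fix the first $i-1$ blocks and compare two outcomes of block $i$. They differ in at most $\tau$ places. By the Markov property and the coupling, their continuations differ in at most $\tau$ more places in expectation. Hence, given the past, $M_i$ lies in an interval of length $2\tau/T=2/b$. By \eqref{eq:azuma},
\[
\Prob[F>\eps]\le\Prob[M_b-M_0\ge\eps/2]\le e^{-b\eps^2/8}\le\delta .
\]
The proof of Theorem~\ref{thm:walk} is complete.\qed

\subsection{Every Rate from Linear to Quadratic}

One family gives both the worst case and the intermediate rates. With $L$ and $B$ as in Section~\ref{sec:lower}, let all of $B$ serve as the hub:
\[
\cS_k=\{B\cup A:\ A\subseteq L,\ |A|\le2\}.
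\]
Its co-occurrence graph on $[n]$ is complete.

\begin{theorem}[Exact rates]
For $17\le k<n/2$, $\eps\le1/32$, and $\cP\in\{\cP_{[n]},\cP^+_{[n]}\}$,
\[
q^*_{\cS_k,\cP}(\eps,1/3)=\Theta\Bigl(\frac{n+k^2}{\eps^2}\Bigr),
\]
with absolute implied constants.
\end{theorem}

\begin{proof}
\textbf{Lower bound.} Every $S\in\cS_k$ has $p^0(S)\ge1/2$ and $p^0(S\cap L)\le1/(2k)$. Lemma~\ref{lem:lower} with $\rho=1/k$ gives $\Omega(k^2/\eps^2)$, and Section~\ref{sec:lower} gives $\Omega(n/\eps^2)$ for every family.

\textbf{Upper bound.} Merge $B$ into one point, in both the target and the answers. This is an instance on $2k+1$ points with complete co-occurrence graph. By Theorem~\ref{thm:main}(b), $O(k^2/\eps^2)$ queries learn the merged target within $\eps/2$ with probability at least $5/6$. Next, query $B\in\cS_k$ a total of $\lceil36n/\eps^2\rceil$ times. By Markov's inequality, the histogram is within $\eps/2$ of $Q_{p,B}$ with probability at least $5/6$. Spread the estimated mass of $B$ according to this histogram. With probability at least $2/3$, the total error is at most $\eps/2+p(B)\,\eps/2\le\eps$.
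\end{proof}

For $n\ge51^2$, the choice $k=\lfloor n^{(1+\gamma)/2}/3\rfloor$ proves Theorem~\ref{thm:main}(e). The case $\gamma=1$ is the quadratic lower bound.

\section{Conclusion}

The quadratic and nearly linear upper bounds of~\cite{KSTV} both come from one eigenvalue count for one walk. At constant confidence, this closes the logarithmic gaps for the worst-case and intermediate rates. For hierarchically comparable families, a factor of $\log^2n$ still separates our upper bound from the linear lower bound. We do not know whether every such family admits the rate $O(n/\eps^2)$.

\end{document}
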